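\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator\height{height}
\DeclareMathOperator\rot{rot}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\PL{\textnormal{PL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAprime}{Theorem A'}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Denominator bounds from a single orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t$ be a piecewise linear homeomorphism of the circle which preserves the
rationals, has rational break points, and has slopes which are powers of an
integer $n$. Calegari used train tracks to show that $t$ has a periodic point of
period at most $n^m\cdot m$, where $m$ is the height of $t$. We give a short
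elementary proof, which consists in looking at the point of an orbit segment
where the derivative is largest. It improves the bound to $2^{m-1}$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GS}, Ghys and Sergiescu proved that rotation numbers in Thompson's group
$T$ are rational. Here $T$ is the group of those orientation-preserving piecewise
linear homeomorphisms of $S^1=\R/\Z$ which preserve the dyadic rationals, break
only at dyadic rationals, and have powers of $2$ as slopes. The {\em rotation
number} of an orientation-preserving homeomorphism $g$ of $S^1$, with lift
$\tilde g$ to $\R$, is
$$\rot(g)=\lim_{j\to\infty}\frac{\tilde g^j(0)}{j} \pmod \Z.$$
If $g$ has a point of period $q$, then $\rot(g)$ is a multiple of $1/q$. So to
prove rationality, and to bound the denominator, one looks for a periodic point.

The proof in \cite{GS} passes to a smooth action of $T$ and applies Denjoy's
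theorem. The later written proofs are of two kinds. Liousse \cite{Liousse} shows
that if $0$ is not periodic then the derivatives of the iterates at $0$ tend to
zero, and she concludes with Denjoy's inequality. This is brief, but it rests on
that inequality and does not bound the period. The other proofs encode the map by
a combinatorial object, and modify this object until a periodic orbit is visible.
Calegari \cite{Calegari} splits train tracks, Belk and Matucci \cite{BM,Matucci}
reduce strand diagrams, Bleak and Farley \cite{BF} use Brin's revealing pairs,
and Diller and Lin \cite{DL} refine fans. There is also an unpublished approach
of Kleptsyn by automata, reported in \cite{Calegari,BHM}.

\vskip 12pt

The proof in this note needs neither Denjoy theory nor an encoding of the map. It
uses the chain rule, the intermediate value theorem, and repeated halving of one
orbit segment. Fix an integer $n\ge 2$. In \S~2 we prove rationality in the
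generality of \cite{Liousse} and \cite{Calegari}:

\begin{thmA}
Suppose that $t\in\PL^+(S^1)$ takes rationals to rationals, that its break points
are rational, and that its slopes are integer powers of $n$. Then $\rot(t)$ is
rational.
\end{thmA}

Divide $S^1$ into $m$ intervals at the multiples of $1/m$, and call a union of
consecutive intervals a {\em strip}. Following \cite{Calegari}, we say that this
division is {\em Markov} for $t$ if the circle can be cut into strips, on each of
which $t$ is affine and takes either $n^k$ intervals onto one, or one interval
onto $n^k$. The exponent $k\ge0$ may depend on the strip. The least $m$ for which
the division is Markov is $\height(t)$.

\begin{remark}
Any common denominator $m$ of $t(0)$, the break points and their images gives a
Markov division. Indeed, $0$ and the break points then cut the circle into strips
which map affinely onto strips. If the slope on such a strip is at least $1$, cut
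the strip into single intervals; otherwise, do this to its image.
\end{remark}

In \S~3 we make the argument quantitative:

\begin{thmAprime}
If $t$ is as in Theorem A and $\height(t)=m$, then $t$ has a periodic point of
period at most $2^{m-1}$.
\end{thmAprime}

This contains the main theorem of \cite{Calegari}, where the bound is
$n^m\cdot m$. (In the excluded case $n=1$, the map is a rotation by a multiple of
$1/m$, and that bound is immediate.) The examples in \S~4, which play no part in
the proofs, show that a bound exponential in $m$ cannot be avoided.

\subsection{Acknowledgements}
The Markov division is taken from \cite{Calegari}. Lemma~\ref{cell} is a familiar
property of standard $n$-adic intervals, and is a version for intervals of
Liousse's comparison of denominators with derivatives. The proofs in
\cite{Calegari} and \cite{DL} also end with an interval mapped into itself. The
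choice of index in Lemma~\ref{return} is modelled on a classical way of detecting
loops in a deterministic pushdown automaton, which is to look at a moment when
the stack is shortest (cf.\ \cite{GG}). I have not seen Kleptsyn's argument, and
it may be related. The halving in \S~3 is the standard lower bound argument for
conflict-free colorings of a path (cf.\ \cite{ELRS}). No result from these papers
is assumed.

\section{Cells}

Here is the idea. Along a finite piece of an orbit, take the point where the
derivative is largest. The Markov interval around this point is never stretched
beyond its original length, forwards or backwards, and so it never straddles a
point of the division. If the orbit meets this interval a second time, the whole
interval is therefore mapped into itself.

\vskip 12pt

Let $m=\height(t)$. If $m=1$ then $t$ is the identity, so assume $m\ge2$. Rescale
the circle to be $\R/m\Z$, so that the Markov intervals become the {\em unit
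intervals} $[p,p+1]$ with $p\in\Z$. By the Markov property, both $t$ and $t^{-1}$
are given on each unit interval by a formula
\begin{equation}\label{form}
x\mapsto b+n^k(x-a),\qquad a,b,k\in\Z.
\end{equation}
In particular, the orbit of an irrational point consists of irrational points,
and every power of $t$ is differentiable there.

A {\em cell} is an arc $[p/n^r,(p+1)/n^r]$ with $p,r\in\Z$ and $r\ge0$. Unit
intervals are cells, and every cell is contained in a unit interval.

\begin{lemma}\label{cell}
Let $J$ be a cell, and let $s$ be $t$ or $t^{-1}$. Then $s$ is affine on $J$. If
$s(J)$ has length at most $1$, then it is a cell.
\end{lemma}

\begin{proof}
The cell $J=[p/n^r,(p+1)/n^r]$ lies in a unit interval, where $s$ has the form
\eqref{form}. Hence
$$s(J)=\left[\frac{p'}{n^{r-k}},\frac{p'+1}{n^{r-k}}\right],
\qquad p'=p-an^r+bn^{r-k}.$$
If the length is at most $1$, then $r-k\ge0$, and so $p'$ is an integer.
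\end{proof}

An {\em orbit segment} of length $N\ge1$ is a sequence $x_j=t^j(x)$,
$1\le j\le N$, with $x$ irrational. Each of its terms lies in exactly one unit
interval. Any block of consecutive terms is again an orbit segment.

\begin{lemma}\label{return}
Every orbit segment has a term $x_i$ with the following property: if a term $x_j$
lies in the same unit interval as $x_i$, then $t^{j-i}$ has a fixed point.
\end{lemma}

\begin{proof}
Choose $i\in\{1,\dots,N\}$ to maximize $(t^i)'(x)$, and let $I$ be the unit
interval containing $x_i$. By the chain rule,
\begin{equation}\label{slope}
(t^{j-i})'(x_i)=\frac{(t^j)'(x)}{(t^i)'(x)}\le1\qquad(1\le j\le N).
\end{equation}
We show by induction on $|j-i|$ that $t^{j-i}$ maps $I$ affinely onto a cell for
all these $j$. This is clear for $j=i$. Moving $j$ one step further from $i$
composes the map with $t$ or $t^{-1}$, so by Lemma~\ref{cell} it remains affine
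on $I$. The length of its image is then its slope, which is at most $1$ by
\eqref{slope}. So the image is a cell, again by Lemma~\ref{cell}.

Now suppose $x_j\in I$. The cell $t^{j-i}(I)$ contains $x_j$ and lies in some
unit interval, which can only be $I$. Thus $t^{j-i}$ maps $I$ into itself, and it
has a fixed point by the intermediate value theorem.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $k\le m$ be least such that there are arbitrarily long orbit segments which
meet at most $k$ unit intervals. If $t$ had no periodic point, each such segment
would have a term which is alone in its unit interval, by Lemma~\ref{return}.
Deleting this term and keeping the longer side would give arbitrarily long
segments which meet at most $k-1$ unit intervals. So $t$ has a periodic point.
\end{proof}

\begin{remark}
That $n$ is an integer was used to see that cells lie in unit intervals and that
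$p'\in\Z$. This hypothesis is needed: Belk, Hyde and Moore \cite{BHM} give a map
with rational data, slopes which are powers of $3/2$, and rotation number
$\sqrt2-1$.
\end{remark}

\section{Bounding periods}

To obtain Theorem A' we repeat the last step, keeping track of lengths. There are
only $m$ unit intervals, so the theorem follows from the case $k=m$ of the next
statement, applied to any orbit segment of length $2^m$.

\begin{claim}
If some orbit segment of length $2^k$ meets at most $k$ unit intervals, then $t$
has a periodic point of period at most $2^{k-1}$.
\end{claim}

\begin{proof}
We use induction on $k$, the case $k=0$ being vacuous. Let $k\ge1$, take $x_i$ as
in Lemma~\ref{return}, and let $I$ be its unit interval. There are $2^k-1$ other
terms, so there is a block of $2^{k-1}$ terms immediately before or immediately
after $x_i$. If a term $x_j$ of this block lies in $I$, then $t^{j-i}$ has a
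fixed point and $0<|j-i|\le2^{k-1}$, as required. Otherwise the block meets at
most $k-1$ unit intervals, and the induction hypothesis applies to it.
\end{proof}

\begin{remark}
The proof is effective. Irrationality of $x$ served only to keep its orbit away
from the integers. Since $t$ and $t^{-1}$ preserve $\Z[1/n]$, one may start from
$x=1/(n+1)$ instead. The halving then locates $I$ and $j-i$, and the periodic
point is found by solving one linear equation.
\end{remark}

\section{Examples}

Calegari asked whether the period is bounded by a polynomial in the height.
Bishop, Bodart, Issini and Perego \cite{BBIP} answered his question in the
negative, and showed that the orders of torsion elements of $T$ can be
exponential in word length. For comparison with Theorem A', we give a direct
construction of maps whose periods are exponential in the height.

\begin{example}\label{long}
Let $n=2$. A {\em pattern} is a subdivision of an interval into {\em pieces} by
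repeated halving. Write $|A|$ for the number of pieces of a pattern $A$, and
$\langle A,B\rangle$ for the pattern with $A$ on the left half and $B$ on the
right half. Let $P_0=P_1$ be the pattern with one piece, and put
$P_{k+1}=\langle P_k,P_{k-1}\rangle$. The $|P_k|$ are the Fibonacci numbers. Thus
consecutive ones are coprime, and $|P_{k+1}|\ge\varphi^k$, where $\varphi$ is the
golden ratio.

A word whose letters are patterns describes a subdivided strip, with one letter
for each unit interval. A {\em move} replaces two adjacent letters $AB$ by the
single letter $\langle A,B\rangle$, or does the reverse. It defines a
homeomorphism between the two strips, which contracts two unit intervals to one
or expands one to two, and translates the others. This homeomorphism takes pieces
affinely onto pieces.

For every pattern $S$, there is a sequence of $4k$ moves from $S\,P_kP_{k+1}$ to
$S\,P_{k+1}P_k$, through words with alternately three and four letters. This is
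trivial for $k=0$. For $k\ge1$ use
\begin{align*}
S\,P_kP_{k+1}&\to S\,P_kP_kP_{k-1}\to\langle S,P_k\rangle\,P_kP_{k-1}\to\cdots\\
\cdots&\to\langle S,P_k\rangle\,P_{k-1}P_k\to S\,P_kP_{k-1}P_k\to S\,P_{k+1}P_k,
\end{align*}
where the dots stand for the sequence for $k-1$, run backwards.

Put $A=P_{k+1}$ and $B=P_k$, and take $S=A$. We obtain words $W_0,\dots,W_{4k}$
with $W_0=ABA$ and $W_{4k}=AAB$. Write the $14k+4$ letters of
$$W_0W_1\cdots W_{4k}\,A$$
around a circle. For $i<4k$, let $t$ map the strip $W_i$ onto the strip $W_{i+1}$
by the corresponding move. Let it translate the remaining strip $W_{4k}A$ onto
$AW_0$; both of these read $AABA$. After rescaling the circle to length $1$, this
is a homeomorphism as in Theorem A, of height at most $14k+4$. It belongs to $T$
when $14k+4$ is a power of $2$, which happens for $k=2(8^j-1)/7$, $j\ge0$.

Each $W_i$ has $L=2|A|+|B|$ pieces. So the circle has $Q=(4k+1)L+|A|$ pieces, and
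$t$ advances every piece by $L$ places. Since $\gcd(Q,L)=\gcd(|A|,|B|)=1$, the
rotation number is $L/Q$ in lowest terms, and every periodic point has period
$Q>\varphi^k$.
\end{example}

Let $D(m)$ be the largest denominator of the rotation number of a map as in
Theorem A, with $n=2$ and height at most $m$. For $m\ge4$, Theorem A' and
Example~\ref{long} give
$$\varphi^{\lfloor (m-4)/14\rfloor}\le D(m)\le 2^{m-1}.$$

\begin{question}
Does $D(m)^{1/m}$ converge, and if so, to what?
\end{question}

\end{document}
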